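# Sorting with a k-sorter at the information-theoretic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sorter returns the order of any $k$ elements in one query. Sorting $n$ elements needs at least $\log n!/\log k!$ queries. We prove that, for every fixed $k$, a deterministic algorithm achieves $\log n!/\log k!+O_k(n)$ in the worst case. More generally, if a partial order $P$ with $e(P)$ linear extensions is known in advance, then $\log e(P)/\log k!+O_k(n)$ queries suffice. This extends Fredman's theorem from $k=2$ to all $k$. We also show that the counting bound for sorting is asymptotically tight whenever $k=n^{o(1)}$, which closes the factor-4 gap in the worst-case bounds of Beigel and Gill. The proof uses the decoupling of ranks from values in Nebel and Wild's analysis of pivot sampling.

## 1. Introduction

A set of $n$ elements carries an unknown total order. A *query* submits at most $k$ elements and returns their order. Suppose the order is known to extend a partial order $P$. Let $S_k(P)$ be the least worst-case number of queries with which a deterministic adaptive algorithm can determine it. Write $S_k(n)$ when $P$ has no relations. Logarithms are natural unless a base is shown.

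A query has at most $k!$ answers, so

$$S_k(P)\ \ge\ \frac{\log e(P)}{\log k!}. \tag{1}$$

By Kraft's inequality, the same bound holds for the expected cost of any always-correct randomized algorithm on a uniformly random linear extension. The problem is whether (1) can be attained asymptotically.

### Previous results

**Ordinary comparisons.** Fredman [8] proved $S_2(P)\le\log_2 e(P)+2n$. Sergeev [19] proved $S_2(n)=\log_2 n!+o(n)$.

**Large $k$.** Beigel and Gill [4] showed that $S_k(n)$ lies between $n\log n/(k\log k)$ and $4n\log n/(k\log k)$, to first order in $n$ and $k$. Their randomized multi-pivot Quicksort attains $(1+o(1))\,n\log n/(k\log k)$, where the error term requires $k\to\infty$. Gelles, Lotker and Mallmann-Trenn [10, Appendix B] describe that algorithm as the state of the art.

**Fixed $k\ge3$.** To my knowledge, the leading constant was not known for any such $k$, even for randomized algorithms. For $k=3$, insertion by ternary search uses about $n\log_3 n$ queries. Quicksort that submits two elements together with a near-median pivot uses about $n\log_4 n$. The counting bound is about $n\log_6 n$. (Comparisons of three elements are also the subject of a report by Audet [3], whose text I have not been able to consult.)

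**Balanced sets in posets.** To approach (1), almost all queries need nearly equiprobable answers. Building on work with Kahn [2], Aires [1] proved that a poset of width $\omega(n^{2/3})$ contains $k$ elements whose order in a random linear extension is asymptotically uniform. He also constructed, for every $\epsilon>0$, posets of width $\omega(n^{1/2-\epsilon})$ with no nearly uniform triple. So for $k\ge 3$, a greedy algorithm can run out of efficient queries long before the order is known.

### New results

**Theorem 1.** For every $k\ge2$ there is a constant $C_k$ such that every poset $P$ on $n$ elements satisfies

$$\frac{\log e(P)}{\log k!}\ \le\ S_k(P)\ \le\ \frac{\log e(P)}{\log k!}+C_k\,n .$$

In particular, $S_k(n)=n\log_{k!}n+O_k(n)$.

For example, $S_3(n)=n\log_6 n+O(n)$. Likewise, merging sorted lists of lengths $n_1,\dots,n_r$ and total length $n$ takes $\log_{k!}\binom{n}{n_1,\dots,n_r}+O_k(n)$ queries.

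For $k\ge3$ and general $P$, the linear error term is necessary. Let $P$ consist of $n/2$ incomparable pairs, stacked one above another. Each pair must occur together in a query, so $S_k(P)\ge (n/2)/\lfloor k/2\rfloor$. The bound (1) is only $(n/2)/\log_2k!$, and $\log_2 k!>\lfloor k/2\rfloor$.

The second theorem lets $k$ depend on $n$.

**Theorem 2.** Let $n\to\infty$ and $k=k(n)\ge 2$.

(a) If $k=n^{o(1)}$, then $S_k(n)=(1+o(1))\log n!/\log k!$.

(b) If $k=n^{\alpha+o(1)}$, where $0<\alpha<1$ and $1/\alpha$ is not an integer, then $S_k(n)=(\lceil1/\alpha\rceil+o(1))\,n/k$.

In case (b) the counting bound is $(1/\alpha+o(1))\,n/k$. Hence (a) does not extend to all $k\le n^{\epsilon}$ for any fixed $\epsilon>0$.

### The method

Nebel and Wild [16] analyze Quicksort with pivots chosen as order statistics of a sample. Its leading coefficient is the cost of a partitioning step divided by the entropy of the split. To compute it, they *decouple ranks from values*: the keys are independent uniform variables, so the numbers of keys between given thresholds are multinomial.

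We use this decoupling in the middle of a computation. Answers to queries depend only on ranks, so the counts between fixed thresholds remain multinomial after *any* sequence of answers. This limits the total correlation among the keys. In a wide poset on $m$ elements, it yields a query that loses only $O_k((\log m)^{-6/5})$ of the ideal entropy $\log k!$ (Proposition 6).

When the poset is no longer wide, we take pivots as order statistics of a sample and split it into much smaller blocks at sublinear cost (Proposition 7). Width is then measured against the size of a block, so efficient queries eventually become available again. This alternation avoids the obstruction in Aires's examples.

Proposition 6 is a quantitative form of Aires's result under a stronger width hypothesis. His proof also uses the FKG inequality and a bound on a sum of covariances, but finishes with a Ramsey-type selection theorem. We instead prove approximate independence and count the possible marginal distributions. The resulting exponent $6/5$ exceeds $1$, which is what makes the total loss linear in $n$.

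## 2. Ranks and values

Let $P$ have $m\ge2$ elements. Its *order polytope* is

$$\mathcal O(P)=\{x\in[0,1]^P:\ x_u\le x_v\text{ whenever }u<_Pv\}.$$

Let $X$ be uniform on $\mathcal O(P)$, and let $f_u$ be the density of $X_u$. We use the following standard results.

* **(F1)** Both $\mathcal O(P)$ and the *chain polytope* $\mathcal C(P)=\{z\in\mathbb R_{\ge0}^P:\sum_{u\in C}z_u\le1\text{ for every chain }C\}$ have volume $e(P)/m!$ [21].
* **(F2)** A coordinate of a uniform point in a convex body has a log-concave density. A log-concave probability density on $\mathbb R$ with variance $1$ is bounded by $1$ [13, Section 5].
* **(F3)** If $\phi,\psi$ are bounded, measurable and coordinatewise nonincreasing, then $\operatorname{Cov}(\phi(X),\psi(X))\ge0$. This is the continuous FKG inequality [11]. It applies because $\mathcal O(P)$ is closed under coordinatewise minimum and maximum.
* **(F4)** A poset of *width* $w$, meaning that its largest antichain has $w$ elements, can be partitioned into $w$ chains (Dilworth's theorem).

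**Lemma 3 (decoupling).** The order of the coordinates of $X$ is a uniformly random linear extension of $P$. For each $s\in[0,1]$, the count $Z(s)=|\{u:X_u\le s\}|$ has distribution $\operatorname{Bin}(m,s)$. In particular, $\operatorname{Var}Z(s)\le m/4$.

*Proof.* The order of $m$ independent uniform variables is uniformly distributed and independent of their set of values. We obtain $X$ by conditioning that order to extend $P$. This leaves the distribution of the set of values unchanged. ∎

**Lemma 4.** Every antichain $A$ of $P$ satisfies $\sum_{u\in A}\|f_u\|_\infty\le m$.

*Proof.* Deleting coordinate $u$ maps each slice $\mathcal O(P)\cap\{x_u=s\}$ isometrically into $\mathcal O(P-u)$. By (F1),

$$\|f_u\|_\infty\le \frac{m\,e(P-u)}{e(P)}.$$

It remains to use the inequality $\sum_{u\in A}e(P-u)\le e(P)$ of Edelman, Hibi and Stanley [7], which plays a similar role in [1, 2]. For completeness, here is a proof.

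The indicator vector $\mathbf 1_A$ lies in $\mathcal C(P)$. For $u\in A$, the facet $\mathcal C(P)\cap\{z_u=0\}$ is a copy of $\mathcal C(P-u)$. The pyramid over this facet with apex $\mathbf 1_A$ has height $1$ and volume $e(P-u)/m!$. These pyramids lie in $\mathcal C(P)$ and have disjoint interiors. Their volumes therefore sum to at most $e(P)/m!$. ∎

## 3. Wide posets have an almost perfect query

We first show that there are few essentially different marginals. The argument is a piecewise linear approximation of the kind used to bound the metric entropy of convex functions [5].

**Lemma 5.** There is an absolute constant $C$ with the following property. Let $q\ge2$ be an integer, let $\varepsilon=q^{-4}$, and let $M\ge1$. The distributions on $[0,1]$ with a log-concave density bounded by $M$ can be divided into at most

$$M^2\exp(Cq^3\log q)$$

classes, so that any two distribution functions in one class differ everywhere by at most $6\varepsilon$.

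*Proof.* Let $F$ be such a distribution function, with mean $\mu$ and standard deviation $\sigma$. Put $G(y)=F(\mu+\sigma y)$. By (F2), its density $g$ is at most $1$. Put $R=q^2$. Chebyshev's inequality gives $G(-R)\le\varepsilon$ and $G(R)\ge1-\varepsilon$.

For $j=1,\dots,q^3$, the set $\{g>j/q^3\}$ is an interval or is empty. Mark those endpoints of these intervals that lie in $[-R,R]$. Also mark all multiples of $1/q$ in $[-R,R]$. Repeating points if necessary, list the marks as

$$-R=y_0\le y_1\le\dots\le y_L=R,\qquad L=4q^3.$$

Each interval $(y_{j-1},y_j)$ has length at most $1/q$, and $g$ varies on it by at most $q^{-3}$. Hence, for $0\le\lambda\le1$,

$$\bigl|G\bigl((1-\lambda)y_{j-1}+\lambda y_j\bigr)-(1-\lambda)G(y_{j-1})-\lambda G(y_j)\bigr|\le\varepsilon. \tag{2}$$

Put $\tau=\varepsilon/(M(R+1))$. Classify $F$ by the integers

$$\lfloor\mu/\tau\rfloor,\quad\lfloor\sigma/\tau\rfloor,\quad\lfloor y_j/\varepsilon\rfloor,\quad\lfloor G(y_j)/\varepsilon\rfloor\qquad(0\le j\le L).$$

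The number of classes is at most

$$(1+1/\tau)^2\bigl((2q^6+1)(q^4+1)\bigr)^{L+1}\le M^2\exp(Cq^3\log q).$$

Let $F$ and $\tilde F$ lie in one class, and use tildes for the data of $\tilde F$. For $y\in[-R,R]$, write $y=(1-\lambda)y_{j-1}+\lambda y_j$ with $0\le\lambda\le 1$, and put $\tilde y=(1-\lambda)\tilde y_{j-1}+\lambda\tilde y_j$. Then $|y-\tilde y|\le\varepsilon$, and (2) gives $|G(y)-\tilde G(\tilde y)|\le3\varepsilon$. Since $\tilde G$ is $1$-Lipschitz,

$$|G(y)-\tilde G(y)|\le4\varepsilon .$$

Now let $x=\mu+\sigma y$ with $|y|\le R$. The point $\tilde\mu+\tilde\sigma y$ is within $\tau(R+1)$ of $x$, and $\tilde F$ is $M$-Lipschitz. Therefore

$$|F(x)-\tilde F(x)|\le4\varepsilon+M\tau(R+1)=5\varepsilon .$$

For $x<\mu-\sigma R$, monotonicity now places both $F(x)$ and $\tilde F(x)$ in $[0,6\varepsilon]$. For $x>\mu+\sigma R$, it places both in $[1-6\varepsilon,1]$. ∎

**Proposition 6.** For every $k\ge2$ there is a constant $c_k$ such that the following holds for all sufficiently large $m$. If $P$ has $m$ elements and width at least $m^{9/10}$, then it contains $k$ elements such that each of their $k!$ orders occurs in at most

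$$\frac{e(P)}{k!}\,\exp\!\bigl(c_k(\log m)^{-6/5}\bigr)$$

linear extensions of $P$.

*Proof.* Put $q=\lfloor(\log m)^{3/10}\rfloor$, $b=q^4$ and $\varepsilon=1/b$. Then $\varepsilon=O((\log m)^{-6/5})$ and $q^3\log q=o(\log m)$.

*Step 1: many elements have almost the same marginal.* Let $A$ be an antichain of size at least $m^{9/10}$, and put $M=2m^{1/10}$. By Lemma 4, at most $m^{9/10}/2$ elements of $A$ have $\|f_u\|_\infty>M$. By (F2) and Lemma 5, the marginals of the other elements of $A$ fall into at most $m^{1/5+o(1)}$ classes. For large $m$, one class therefore contains a set $U$ of

$$N\ge m^{7/10-o(1)}\ge m^{2/3}$$

elements.

Let $F$ be the distribution function of one element of $U$. Choose $0=s_0<s_1<\dots<s_b=1$ with $F(s_a)=a/b$. Define $Y_u\in\{1,\dots,b\}$ almost surely by setting $Y_u=a$ when $s_{a-1}<X_u\le s_a$. For every $u\in U$ and every interval $J\subseteq\{1,\dots,b\}$,

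$$\bigl|\Pr(Y_u\in J)-|J|/b\bigr|\le12\varepsilon. \tag{3}$$

*Step 2: some $k$ of them have small covariances.* Let $I_{u,a}=\mathbf 1\{X_u\le s_a\}$, and put

$$\kappa(u,v)=\sum_{a,a'=1}^b\operatorname{Cov}(I_{u,a},I_{v,a'}).$$

Every summand is nonnegative by (F3). By Lemma 3,

$$\sum_{u,v\in P}\kappa(u,v)=\operatorname{Var}\Bigl(\sum_{a=1}^bZ(s_a)\Bigr)\le\frac{b^2m}{4}.$$

Averaging over the $k$-subsets of $U$, we find distinct $u_1,\dots,u_k\in U$ with

$$\delta:=\sum_{i<j}\kappa(u_i,u_j)\le\binom k2\frac{b^2m}{4N(N-1)}\le k^2b^2m^{-1/3}. \tag{4}$$

*Step 3: they are almost independent.* We use an argument of Lebowitz [12] and Newman [17]. Fix $a_1,\dots,a_k\in\{1,\dots,b\}$. Write $I_i=I_{u_i,a_i}$ and $W_j=I_1\cdots I_j$.

For $2\le j\le k$, both $W_{j-1}$ and $I_1+\dots+I_{j-1}-W_{j-1}$ are nondecreasing functions of the indicators $I_i$. They are therefore nonincreasing functions of $X$. Applying (F3) to each of them together with $I_j$ gives

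$$0\le\operatorname{Cov}(W_{j-1},I_j)\le\sum_{i<j}\operatorname{Cov}(I_i,I_j).$$

Put $\Delta_j=\mathbb EW_j-\prod_{i\le j}\mathbb EI_i$. Then $\Delta_1=0$ and

$$\Delta_j=\operatorname{Cov}(W_{j-1},I_j)+(\mathbb EI_j)\,\Delta_{j-1}.$$

It follows that $0\le\Delta_k\le\delta$.

Let $Y=(Y_{u_1},\dots,Y_{u_k})$, and let $Y^*$ have independent coordinates with the same marginals. We have shown that the joint distribution functions of $Y$ and $Y^*$ differ by at most $\delta$. By inclusion–exclusion, their probabilities at any one point differ by at most $2^k\delta$. Thus every $E\subseteq\{1,\dots,b\}^k$ satisfies

$$|\Pr(Y\in E)-\Pr(Y^*\in E)|\le(2b)^k\delta=O_k(\varepsilon). \tag{5}$$

The last estimate follows from (4) and $b\le(\log m)^{6/5}$.

*Step 4: their order is almost uniform.* Let $E=\{y:y_1\le\dots\le y_k\}$. Replace the coordinates of $Y^*$, one at a time, by independent uniform variables on $\{1,\dots,b\}$. When the other coordinates are fixed, $E$ restricts the remaining one to an interval, possibly empty. By (3), each replacement changes the probability of $E$ by at most $12\varepsilon$. Together with (5), this gives

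$$
\begin{aligned}
\Pr(X_{u_1}<\dots<X_{u_k})&\le\Pr(Y\in E)\\
&\le b^{-k}\binom{b+k-1}{k}+O_k(\varepsilon)
=\frac{1+O_k(\varepsilon)}{k!}.
\end{aligned}
$$

The same argument applies to every ordering of $u_1,\dots,u_k$. By Lemma 3, these probabilities are the proportions of linear extensions with the respective orders. ∎

## 4. Narrow posets can be split cheaply

We sample at regular positions in sorted chains. This technique is familiar from selection and parallel sorting [9, 14, 20].

**Proposition 7.** Let $m$ be sufficiently large, and let $P$ have $m$ elements and width at most $m^{9/10}$. With $O(m/\log m)$ pairwise comparisons, one can partition the elements into blocks $B_1<B_2<\cdots$ that are consecutive in the unknown order and have size at most $m^{19/20}$.

*Proof.* Put $w=\lfloor m^{9/10}\rfloor$ and $t=\lceil(\log m)^2\rceil$. By (F4), partition $P$ into at most $w$ chains. Then proceed as follows.

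1. Take the elements in positions $t,2t,3t,\dots$ of each chain. Sort this sample of at most $m/t$ elements by binary insertion.
2. Take the sample elements of ranks $w,2w,3w,\dots$ as pivots $p_1<\dots<p_s$. Here $s\le m/(tw)$.
3. Locate every pivot in every chain by binary search.

Steps 1 and 3 each use at most $(m/t)\lceil\log_2(m+1)\rceil=O(m/\log m)$ comparisons.

Put $p_0=-\infty$ and $p_{s+1}=+\infty$. We now know the blocks $B_j=\{x:p_{j-1}<x\le p_j\}$. Each contains at most $w$ sample elements.

A block meets the $i$-th chain in a contiguous segment. If that segment contains $\nu_i$ sample elements, it has fewer than $(\nu_i+1)t$ elements. Hence, for large $m$,

$$|B_j|\le\sum_i(\nu_i+1)t\le2wt\le m^{19/20}.\qquad∎$$

## 5. Proof of Theorem 1

Put $\eta(m)=c_k(\log m)^{-6/5}$. Choose $m_0=m_0(k)\ge3$ so that, for all $m\ge m_0$, Propositions 6 and 7 apply and $\eta(m)\le\frac12\log2$.

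The algorithm keeps the poset of all known relations, including those implied by transitivity. Its linear extensions are exactly the orders consistent with the initial poset and the answers so far.

> **Sort$(Q)$**, where $Q$ has $m$ elements.
>
> 1. If $m<m_0$, sort by pairwise comparisons and return.
> 2. While the current poset has width greater than $m^{9/10}$, query a set given by Proposition 6 and record the answer.
> 3. Split the current poset into blocks by Proposition 7.
> 4. Call Sort on the poset $Q_j$ now known on each nonempty block, and concatenate the results.

Consider a call with $m\ge m_0$. Whatever the answer, each query in step 2 decreases the logarithm of the number of linear extensions by at least $\log k!-\eta(m)>1/3$. So step 2 ends after $T\le3m\log m$ queries. If $Q'$ is the poset at that point, then

$$
\begin{aligned}
T\log k!&\le\log e(Q)-\log e(Q')+T\eta(m)\\
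&\le\log e(Q)-\log e(Q')+3c_k\,m(\log m)^{-1/5}.
\end{aligned}
$$

After step 3, all relations between different blocks are known. The number of remaining linear extensions is therefore $\prod_je(Q_j)$, and this is at most $e(Q')$. Step 3 uses $O(m/\log m)$ queries. So, for a constant $K$ depending only on $k$, steps 2 and 3 together use at most

$$\frac{\log e(Q)-\sum_j\log e(Q_j)}{\log k!}+K\,m(\log m)^{-1/5} \tag{6}$$

queries.

Sum (6) over all calls of size at least $m_0$ in a run of Sort$(P)$. The first terms telescope to at most $\log e(P)/\log k!$.

For the second terms, charge $K(\log m)^{-1/5}$ to each element of a call of size $m$. Suppose an element lies in calls of sizes $n_1>\dots>n_\ell\ge m_0$. Since $n_{i+1}\le n_i^{19/20}$ and $\log m_0\ge1$, we have $\log n_i\ge(20/19)^{\ell-i}$. The total charge to this element is at most

$$K\sum_{j\ge0}(19/20)^{j/5},$$

which depends only on $k$.

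Finally, the calls of size less than $m_0$ involve disjoint sets and use at most $m_0n$ queries in total. This proves the upper bound. The lower bound is (1). ∎

### Running time

Theorem 1 counts only queries, and I have not tried to make $C_k$ small. For fixed $k$, there are also two polynomial-time versions. Widths and chain partitions are computable by bipartite matching, so only the choice of query in step 2 needs attention.

*Randomized, for every $P$.* Linear extensions can be sampled almost uniformly in polynomial time [6]. We can therefore estimate the probabilities of all orders of all $k$-sets to within $(\log m)^{-6/5}$, with overall failure probability at most $n^{-3}$. Among the $k$-sets that are not chains, query one whose largest estimate is smallest.

When the estimates are accurate, this set satisfies Proposition 6 with a larger $c_k$. Every such query orders a new pair, so there are at most $n^2$ of them. The algorithm is always correct. With probability at least $1-1/n$, it uses at most $\log e(P)/\log k!+O_k(n)$ queries.

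*Deterministic, for ordinary sorting.* Use $r$-way Mergesort with $r=\lfloor\sqrt{\log n}\rfloor$, and perform each merge by Sort. Every poset encountered has width at most $r$, so step 2 makes queries only when $m<r^{10/9}$. Then $m!=n^{o(1)}$, and the query can be found by enumeration.

The numbers $e(P)$ for the merges are multinomial coefficients whose product is $n!$. Each of the $\lceil\log n/\log r\rceil$ passes adds an error of at most $C_kn$. The total is $(1+O_k(1/\log\log n))\log n!/\log k!$.

## 6. Proof of Theorem 2

For large $k$, regular sampling alone is enough.

**Proposition 8.** Let $k$ be sufficiently large and $n\ge k$. Put $t=\lceil\log k\rceil$, $r=\lfloor k/t^2\rfloor$ and $h=\lceil\log(n/k)/\log r\rceil$. Then

$$S_k(n)\le(1+h)\Bigl(1+O(1/\log k)+3\sqrt{k/n}\Bigr)\frac nk ,$$

with an absolute implied constant.

*Proof.* Put $d=\lfloor k/t\rfloor-r$. Then $(d+r)t\le k$ and $(t-1)d=(1-O(1/\log k))\,k$.

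We first show how to merge at most $r$ sorted lists of total length $m$. If $m\le k$, one query suffices. Otherwise, sample every $t$-th element of each list and merge the sampled lists recursively. Take every $d$-th element of the merged sample as a pivot. With sentinels $\pm\infty$, the pivots define at most $m/(td)+1$ blocks $(p,p']$. Each block contains at most $d$ sample elements.

Fix such a block. From each list, take the elements strictly after its last sample element $\le p$ and strictly before its first sample element $>p'$. If either of these does not exist, continue to that end of the list. If list $i$ has $\nu_i$ sample elements in the block, we take at most $(\nu_i+1)t-1$ elements from it. Add $p$ if it is finite.

The resulting set has at most $(d+r)t\le k$ elements. It contains the block and its finite endpoints, so one query identifies and sorts the block.

The total length shrinks by a factor of at least $t\ge2$ at each level of the recursion. For $m\ge k$, the merge therefore uses at most

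$$\frac{m}{(t-1)d}+\log_2\frac mk+2\ \le\ \frac m{(t-1)d}+3\sqrt{m/k}$$

queries.

To sort, first form sorted runs of length $k$, the last possibly shorter, using $\lceil n/k\rceil$ queries. Then make $h$ passes, merging $r$ runs at a time. In each pass, every merge except the last has $m\ge kr$, so $3\sqrt{m/k}\le3r^{-1/2}\,m/k$. For the last merge, the additive term is at most $3\sqrt{n/k}$. Thus each of the $h$ passes, and also the initial step, costs at most $(1+O(1/\log k))\,n/k+3\sqrt{n/k}$. ∎

**Proof of Theorem 2(a).** Every subsequence has a further subsequence on which $k$ is constant or tends to infinity. It suffices to treat these two cases. Constant $k$ is covered by Theorem 1.

If $k\to\infty$ and $k=n^{o(1)}$, then $\log r\sim\log k$ and $1+h\sim\log n/\log k$. Proposition 8 gives

$$S_k(n)\le(1+o(1))\frac{n\log n}{k\log k}=(1+o(1))\frac{\log n!}{\log k!},$$

which matches (1). ∎

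**Proof of Theorem 2(b).** Here $\log(n/k)/\log r\to1/\alpha-1$, which is not an integer. So $1+h=\lceil1/\alpha\rceil$ for large $n$, and Proposition 8 gives the upper bound.

For the lower bound, fix a correct algorithm, an element $x$, and the order of the other $n-1$ elements. This leaves $n$ possible total orders. On these orders, a query without $x$ has one possible answer, and a query with $x$ has at most $k$. Different orders must produce different sequences of answers. Hence, for each $j$, there are at most $k^j$ of these orders on which $x$ occurs in at most $j$ queries.

Take $j=\lfloor1/\alpha\rfloor$, so that $k^j=o(n)$. On a uniformly random input, the expected number of queries containing $x$ is then at least

$$(1-k^j/n)(j+1)=\lceil1/\alpha\rceil-o(1).$$

Sum over all $x$. Since each query contains at most $k$ elements, the expected number of queries is at least $(\lceil1/\alpha\rceil-o(1))\,n/k$. ∎

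## 7. A remaining question

The linear error term in Theorem 1 is necessary for general posets when $k\ge3$. For ordinary sorting with $k=2$, it can be reduced to $o(n)$ [19]. I do not know whether $S_k(n)=\log n!/\log k!+o(n)$ for any fixed $k\ge3$.
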